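\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Failure of almost periodicity for BO]{On the Benjamin--Ono equation with quasiperiodic data and the failure of almost periodicity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatially periodic solutions of the Benjamin--Ono equation are almost periodic in time. We show that this fails for quasiperiodic data, even for trigonometric polynomials with Diophantine frequencies. Thus the analogue of Deift's conjecture for this equation is false. The result holds at large amplitude, for almost every vector of $d\ge7$ frequencies and for an open and dense set of smooth profiles on $\T^d$. If the solution is global, its H\"older and high Sobolev norms on $\T^d$ grow at least like a power of $|t|$ along a sequence of times.
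\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

We study bounded, nondecaying, real valued solutions of the Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
\partial_tu=\partial_x|D|u-\partial_x(u^2),\qquad x\in\R,\ t\in\R .
\end{equation}
Here $D=-i\partial_x$, and the multiplier $|D|$ acts on such functions by
$$
|D|u(x)=\frac1\pi\int_0^\infty\frac{2u(x)-u(x+y)-u(x-y)}{y^2}\,dy .
$$
A \emph{global solution} is a function $u\in C(\R,C^3_b(\R))$ satisfying \eqref{BO}. We call it \emph{almost periodic} if it is so in the sense of Bohr, that is, if it is bounded and its translates in $(t,x)$ form a relatively compact subset of $C_b(\R^2)$.

For periodic data the long time behaviour is well understood. G\'erard \& Kappeler \cite{GK} and G\'erard, Kappeler \& Topalov \cite{GKT1} constructed global Birkhoff coordinates. They deduced that every solution in $H^s(\T)$, $s>-1/2$, has a relatively compact orbit and is almost periodic in time. These results are surveyed in \cite{GKT}, where periodic and quasiperiodic solutions with infinitely many gaps are also constructed. Our subject is whether this picture survives when the data have several incommensurate frequencies.

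\medskip\noindent
{\bf Quasiperiodic initial data.} Deift \cite{De} conjectured that solutions of the Korteweg--de Vries (KdV) equation with almost periodic data are almost periodic in time. The basic case of the question, for KdV as well as for \eqref{BO}, is that of data
\begin{equation}\label{data}
u(0,x)=KF(\theta+x\omega),\qquad \theta\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
with an amplitude $K>0$, a smooth profile $F$, and a Diophantine vector $\omega\in\R^d$. We make two assumptions.

\smallskip\noindent
(A1) The components of $\omega$ are $\Q$--linearly independent, and there are $\gamma>0$ and $\tau>5$ with
$$
\dist(k,\R\omega)\ge\gamma|k|^{-1/\tau},\qquad\forall\,k\in\Z^d\setminus\{0\}.
$$
(A2) $F\in C^\infty(\T^d,\R)$ attains its maximum at a single point $\theta_0$, and its Hessian at $\theta_0$ is nondegenerate.

\smallskip
By Dirichlet's theorem, (A1) requires $d\ge7$. For any such $d$, it holds for almost every $\omega$ by the Borel--Cantelli lemma. It also holds, with $\tau=d-1$, when the components of $\omega$ form a basis of a real number field (cf. \cite[Chapter II]{Sch}). Condition (A2) is open and dense.

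\begin{theorem}\label{main}
Assume (A1) and (A2). There exists $K_0>0$ so that for any $K\ge K_0$ and any $\theta\in\T^d$, equation \eqref{BO} has no almost periodic global solution with initial data \eqref{data}.
\end{theorem}

For example, the theorem applies for all large $K$ to
$$
u(0,x)=K\sum_{j=0}^6\cos\big(2^{j/7}x\big).
$$
The proof shows that every large almost period $\ell$ of the data is lost within a time of order $\ell^2$. To state this, let $P_T(t):=\frac1\pi\frac{T}{T^2+t^2}$.

\smallskip\noindent
{\bf Addendum to Theorem \ref{main}.} {\em For $K\ge K_0$ there exist $c,C>0$ so that any global solution with data \eqref{data} and with
\begin{equation}\label{growth}
\|u(t)\|_\infty=O(|t|^{1/2})\qquad\text{as }|t|\to\infty
\end{equation}
satisfies, for all $|\ell|\ge C$ and $T\ge C\ell^2$,
\begin{equation}\label{loss}
\int_\R\|u(t,\cdot+\ell)-u(t,\cdot)\|_\infty\,P_T(t)\,dt\ge c .
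\end{equation}}

\begin{remark}
For KdV, Binder, Damanik, Goldstein \& Luki\'c \cite{BDGL} proved Deift's conjecture for small analytic quasiperiodic data with Diophantine frequencies. In the negative direction, Damanik, Luki\'c, Volberg \& Yuditskii \cite{DLVY} proposed a program for a counterexample, and Chapouto, Killip \& Vi\c san \cite{CKV} found data of low regularity whose solution loses almost periodicity in $x$. Counterexamples with smooth limit--periodic data, for KdV and for the defocusing cubic Schr\"odinger equation, are given in \cite{LP}. We know of no earlier counterexample, for any of these equations, with analytic quasiperiodic data and Diophantine frequencies.
\end{remark}

\noindent
{\bf Growth of norms.} Solutions with data \eqref{data} are usually sought in the form $u(t,x)=U(t,\theta+x\omega)$, where, with $\partial_\omega:=\omega\cdot\nabla$,
\begin{equation}\label{BOtorus}
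\partial_tU=\partial_\omega|\partial_\omega|U-\partial_\omega(U^2)\quad\text{on }\T^d,\qquad U(0)=KF .
\end{equation}
For the Cauchy theory with quasiperiodic data we refer to Aitzhan \& Ambrose \cite{AA}, Papenburg \cite{Pa}, Schippa \cite{Sc}, and Wang \cite{Wa}.

\begin{theorem}\label{norms}
Assume (A1), (A2), and $K\ge K_0$. Let $s>d/2+3$ and let $U\in C(\R,H^s(\T^d))$ solve \eqref{BOtorus}. Then:\\
(i) The orbit $\{U(t)\,|\,t\in\R\}$ is not relatively compact in $C(\T^d)$.\\
(ii) $\limsup_{|t|\to\infty}|t|^{-\alpha/2}\|U(t)\|_{C^\alpha}>0$ for any $0<\alpha\le1$.\\
(iii) $\limsup_{|t|\to\infty}|t|^{-s/(d+2)}\|U(t)\|_{H^s}>0$.
\end{theorem}

\begin{remark}
(i) For $d=1$, the orbit is relatively compact and all these norms stay bounded (\cite[Theorem 3]{GKT}).\\
(ii) We do not address global existence. The theorems say that the smooth local solution either breaks down, or is global and not almost periodic. We also make no claim for $2\le d\le6$, nor about the weaker property that $t\mapsto u(t,x)$ is almost periodic for each fixed $x$.
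\end{remark}

\noindent
{\bf Lax operator and imaginary time.} We end the introduction with an outline of the proof. Let $L^2_+$ be the Hardy space of functions in $L^2(\R)$ with spectrum in $[0,\infty)$, let $\Pi$ be the orthogonal projection onto it, and set $H^s_+:=H^s(\R)\cap L^2_+$ and $T_bf:=\Pi(bf)$. For bounded real $u$, the Lax operator of \eqref{BO},
$$
L_u:=D-T_u,
$$
is self-adjoint on $L^2_+$ with domain $H^1_+$. An eigenvalue $\lambda$ corresponds to a soliton of velocity $-2\lambda$. The obstruction to almost periodicity comes from the fastest soliton.

In the frame moving with the maximal velocity, one has $L_u\ge0$. G\'erard's explicit formula \cite{Ge} then extends to complex times, and its value at $t=iT$ describes the average of the solution against $P_T$. In Section \ref{averages} we show that the resolvent in this formula has rank one up to an error $O(T^{-1/2})$. If it is not small, the averaged solution looks like a single Lorentzian bump on an interval of length of order $\sqrt T$. This is incompatible with almost periodicity.

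In Section \ref{bottom} we prove that, for the data \eqref{data}, the Lax operator has very few states near the bottom of its spectrum. The reason is that the line $\theta+\R\omega$ rarely comes close to $\theta_0$. In Section \ref{applications} we deduce that the resolvent is not small and prove the theorems. The explicit formula for nondecaying solutions is derived in Appendix \ref{formula}.

We write $\langle f|g\rangle=\int f\overline g\,dx$, $\|f\|^2=\langle f|f\rangle$, and $\widehat f(\xi)=\int fe^{-ix\xi}dx$. Elements of $L^2_+$ are identified with their holomorphic extensions to $\im z>0$.

\section{Time averages}\label{averages}

In this section, $u$ is any global solution satisfying \eqref{growth} and
$$
L:=L_{u(0)}\ge0 .
$$
Quasiperiodicity plays no role here.

For $f\in L^2_+$ with $\widehat f\in H^1(0,\infty)$, define $X^*f\in L^2_+$ by $\widehat{X^*f}=i\widehat f\,'$ on $(0,\infty)$, and let $I_+f:=\widehat f(0^+)$. Thus
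\begin{equation}\label{Xstar}
X^*f=xf+\frac1{2\pi i}I_+f .
\end{equation}
For $\im t\ge0$, consider
$$
A_t:=X^*-2tL,\qquad \Dom A_t:=\{f\in L^2_+\,|\,i\widehat f\,'-2t\xi\widehat f\in L^2(0,\infty)\}.
$$
By truncation and regularization, $\mathcal C:=\{f\in L^2_+\,|\,\widehat f\in C_c^\infty([0,\infty))\}$ is a core of $A_t$. The functional $I_+$ is continuous for the graph norm, and for $f\in\mathcal C$,
\begin{equation}\label{dissipation}
-\im\langle(A_t-z)f|f\rangle=\frac1{4\pi}|I_+f|^2+2\im t\,\langle Lf|f\rangle+\im z\,\|f\|^2 .
\end{equation}
For $\im z>0$, the equation $(X^*-2tD-z)f=g$ is solved by
$$
\widehat f(\xi)=i\int_\xi^\infty e^{it(\eta^2-\xi^2)+iz(\eta-\xi)}\,\widehat g(\eta)\,d\eta .
$$
Hence a Neumann series inverts $A_t-z$ for $\im z>2|t|\|u(0)\|_\infty$. The a priori bound given by \eqref{dissipation} allows us to reach any $z$ with $\im z>0$ by finitely many power series expansions, locally uniformly in $t$. We set
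$$
R(t,z):=(A_t-z)^{-1},\qquad \Psi_g(t,z):=\frac1{2\pi i}I_+R(t,z)g\qquad(g\in L^2_+).
$$
By this construction, $\Psi_g$ is continuous on $\{\im t\ge0,\ \im z>0\}$, holomorphic in $z$, and holomorphic in $t$ for $\im t>0$. By \eqref{dissipation},
\begin{equation}\label{Psi bound}
\|R(t,z)\|\le(\im z)^{-1},\qquad|\Psi_g(t,z)|\le(\im z)^{-1/2}\|g\| .
\end{equation}

For $t\in\R$ and $\im z>0$, the derivative of the positive frequency part of $u$ and its time average are
\begin{equation}\label{def v}
v(t,z):=\frac1{2\pi i}\int_\R\frac{u(t,x)}{(x-z)^2}\,dx,\qquad v_T(z):=\int_\R v(t,z)P_T(t)\,dt .
\end{equation}
The kernel defining $v$ has $L^1$--norm $1/(2\im z)$.

\begin{lemma}\label{complex time}
For any $g\in H^1_+$, $T>0$, and $\im z>0$, one has at the point $(iT,z)$
$$
2v_T\Psi_g=\partial_t\Psi_g-i\partial_z^2\Psi_g-2\partial_z\Psi_{Lg}.
$$
\end{lemma}

\begin{proof}
By density we may take $g\in H^2_+$. Proposition \ref{explicit} in the appendix states that for real $t$,
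\begin{equation}\label{Schrodinger}
2v\Psi_g=\partial_t\Psi_g-i\partial_z^2\Psi_g-2\partial_z\Psi_{Lg}.
\end{equation}
Fix $z$. By \eqref{Psi bound}, the functions $\Psi_g$, $\partial_z^2\Psi_g$, and $\partial_z\Psi_{Lg}$ are bounded and holomorphic in $\im t>0$. So $v\Psi_g$, as a tempered distribution in $t$, has spectrum in $[0,\infty)$.

Choose $e\in\mathcal C$ with $I_+e=2\pi i$. Then $g_0:=(X^*-z)e$ and $g_1:=-2Le$ belong to $H^2_+$, and $g_0+tg_1=(A_t-z)e$. Therefore
$$
\Psi_{g_0}(t,z)+t\,\Psi_{g_1}(t,z)=1 .
$$
It follows that $v(\cdot,z)$ itself has spectrum in $[0,\infty)$. Since it is continuous and $O(|t|^{1/2})$, its Poisson integral is holomorphic in $\im t>0$ and continuous up to the real axis. With this extension of $v$, the two sides of \eqref{Schrodinger} are holomorphic in $t$ and have the same distributional boundary values. Hence they agree at $t=iT$.
\end{proof}

At imaginary time, $A_t$ resembles a creation operator. For compactly supported $h\in H^1(0,\infty)$,
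$$
\|h'\mp2T\xi h\|^2=\|h'\|^2+4T^2\|\xi h\|^2\pm2T\|h\|^2 .
$$
By truncation, it follows that $\Dom A_{iT}=H^1_+\cap\Dom X^*$, and that $A_{iT}^*=x+2iTL$ has the domain
$$
\mathcal D:=\{f\in H^1_+\,|\,xf\in L^2\}=\{f\in\Dom A_{iT}\,|\,I_+f=0\}.
$$
For $f\in\mathcal D$, the number $\langle xf|T_{u(0)}f\rangle=\int xu(0,x)|f|^2dx$ is real, and $\im\langle xf|Df\rangle=-\frac12\|f\|^2$. Hence for any $a\in\R$,
\begin{equation}\label{oscillator}
\big\|\big(x-a\mp i(2TL+1)\big)f\big\|^2=\|(x-a)f\|^2+\|(2TL+1)f\|^2\pm2T\|f\|^2 .
\end{equation}

\begin{lemma}\label{rank one}
Let $T\ge1$, $a\in\R$, and $R:=R(iT,a+i)$.\\
(i) With $C$ depending only on a bound for $\|u(0)\|_\infty$,
$$
\|Rh\|+\sqrt T\,\|LRh\|\le C\big(T^{-1/2}\|h\|+|I_+Rh|\big),\qquad\forall\,h\in L^2_+ .
$$
(ii) If $\|h\|=1$ and $g:=R^*h$, then
$$
2T\langle Lg|g\rangle\le\|g\|\le1,\qquad\|(x-a)g\|^2\le1+2T\|g\|^2 .
$$
\end{lemma}

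\begin{proof}
After a translation, $a=0$.

(i) Define $e\in L^2_+$ by $\widehat e(\xi)=\exp(-T\xi)$ for $\xi>0$. Then $I_+e=1$, $X^*e=-iTe$, and $\|e\|+\|Le\|\le CT^{-1/2}$. So $\|(A_{iT}-i)e\|\le C\sqrt T$. The function $f:=Rh-(I_+Rh)e$ lies in $\mathcal D$. Since $L\ge0$, formula \eqref{oscillator} with the upper signs gives
$$
2T\|f\|^2+4T^2\|Lf\|^2\le\|(A_{iT}-i)f\|^2\le\big(\|h\|+C\sqrt T\,|I_+Rh|\big)^2 ,
$$
and the claim follows.

(ii) One has $g\in\mathcal D$ and $(x+i(2TL+1))g=h$. Take the imaginary part of the inner product with $g$, and use \eqref{oscillator} with the lower signs.
\end{proof}

For a Lorentzian $u=2\eta/((x-x_0)^2+\eta^2)$, formula \eqref{def v} gives $v=-i(z-\zeta)^{-2}$ with $\zeta=x_0-i\eta$. We now show that $v_T$ has this form wherever the resolvent is not small.

\begin{proposition}\label{soliton}
For any $\delta>0$ there is $C_\delta\ge1$, depending only on $\delta$ and on a bound for $\|u(0)\|_\infty$, with the following property. If $T\ge C_\delta$, $a\in\R$, and $\|R(iT,a+i)\|\ge\delta$, then there exists $\zeta\in\C$ with $\im\zeta\le1/4$ and
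$$
C_\delta^{-1}\le|a+i-\zeta|^{-1}\le2\|R(iT,a+i)\|
$$
so that for real $x$ with $|x-a|\le\sqrt T/C_\delta$,
$$
\Big|v_T(x+i)+\frac i{(x+i-\zeta)^2}\Big|\le C_\delta\frac{1+|x-a|}{\sqrt T}.
$$
\end{proposition}

\begin{proof}
Take $a=0$ and $T$ large. Write $R(z):=R(iT,z)$, $R:=R(i)$, and $\Psi_g(z):=\Psi_g(iT,z)$. Choose $h$ with $\|h\|=1$ so that $f:=Rh$ satisfies $\|f\|\ge\delta/2$. Set $b:=I_+f/(2\pi i)$. By Lemma \ref{rank one}(i) and \eqref{Psi bound},
\begin{equation}\label{b}
c\le|b|\le1,\qquad\|Lf\|\le CT^{-1/2}.
\end{equation}
Let $\nu:=I_+(Rf)/I_+f$, so that $|\nu|\le C$, and let $r:=Rf-\nu f=R(f-\nu h)$. As $I_+r=0$, Lemma \ref{rank one}(i) gives $\|r\|\le CT^{-1/2}$. In particular $|\nu|\le2\|R\|$.

Apply the identity $R(z)=R+(z-i)R(z)R$ to $f$ and to $h$. This yields
\begin{equation}\label{Psi f}
\big(1-(z-i)\nu\big)\Psi_f(z)=\nu b+(z-i)\Psi_r(z)
\end{equation}
and $\Psi_h(z)=b+(z-i)\Psi_f(z)$. Consequently,
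$$
\big(1-(z-i)\nu\big)\Psi_h(z)=b+(z-i)^2\Psi_r(z).
$$
At $z=i+iy$, $y>0$, we get $|b|\le(1+y|\nu|)y^{-1/2}+Cy^2T^{-1/2}$. Fixing $y$ large and then taking $T$ large, we conclude that $|\nu|\ge c$.

Put $\zeta:=i+1/\nu$, so that $|\zeta|\le C$. For $\im z\ge1/4$, identity \eqref{Psi f} reads
$$
(\zeta-z)\Psi_f(z)=b+O\big(|z-i|\,T^{-1/2}\big).
$$
This cannot hold at $z=\zeta$, and hence $\im\zeta<1/4$. Uniformly in $\im z\ge1/2$ we obtain
$$
\Psi_f(z)=\frac b{\zeta-z}+O(T^{-1/2}).
$$
By Cauchy's estimates, this expansion can be differentiated on $\im z=1$. On the same line, \eqref{Psi bound}, \eqref{b}, and Cauchy's estimates give $\partial_t\Psi_f=O(T^{-1})$ and $\partial_z\Psi_{Lf}=O(T^{-1/2})$. Lemma \ref{complex time} now says that
$$
2v_T(z)\Big(\frac b{\zeta-z}+O(T^{-1/2})\Big)=-\frac{2ib}{(\zeta-z)^3}+O(T^{-1/2}).
$$
For $|z|\le c\sqrt T$ we can divide by the bracket, which proves the claim.
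\end{proof}

\section{Bottom of the spectrum}\label{bottom}

From now on we assume (A1) and (A2).

\medskip\noindent
{\bf Rescaling.} Write $K=\mu^3$ with $\mu\ge1$, and define for $w\in\R^d$
$$
V(w):=\mu^2\big(F(\theta_0)-F(\theta_0+w/\mu)\big),\qquad V_w(x):=V(w+x\omega).
$$
The function $V$ is periodic under $\Gamma:=2\pi\mu\Z^d$. Uniformly in $\mu$,
\begin{equation}\label{V}
\begin{gathered}
c\,\dist(w,\Gamma)^2\le V(w)\le C|w|^2,\\
|\nabla V|\le C\sqrt V,\qquad|\nabla^2V|+|\nabla^3V|\le C .
\end{gathered}
\end{equation}
As $\mu\to\infty$, $V$ converges locally uniformly to a positive definite quadratic form $q$. Let
$$
\lambda_*:=\inf_{w}\,\inf\operatorname{spec}(D+T_{V_w})\ge0,\qquad L^w:=D+T_{V_w}-\lambda_*\ge0,
$$
and let $Q_w$ be the quadratic form of $L^w$, defined on $H^{1/2}_+$. If $u$ is a global solution with data \eqref{data}, set $w:=\mu(\theta-\theta_0)$ and $\beta:=\lambda_*-\mu^2F(\theta_0)$. By scaling and Galilean invariance,
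\begin{equation}\label{rescaled}
u^w(t,x):=\beta+\mu^{-1}u\big(\mu^{-2}t,\mu^{-1}(x-2\beta t)\big)
\end{equation}
is a global solution. Its initial value is $\lambda_*-V_w$, whose Lax operator is $L^w$.

Let $Y$ be the $q$--orthogonal complement of $\R\omega$. Given $w$, write for each $k\in\Gamma$
$$
w-k=y_k-x_k\omega,\qquad y_k\in Y,\ x_k\in\R,
$$
so that $V_w(x)=V_{y_k}(x-x_k)$. We call $k$ a \emph{well}, with position $x_k$ and offset $y_k$. Condition (A1) implies that for $k\ne k'$ and $0<\sigma\le\mu$,
\begin{equation}\label{separation}
|y_k-y_{k'}|\le\sigma\quad\Longrightarrow\quad|x_k-x_{k'}|\ge c\,\mu^{1+\tau}\sigma^{-\tau}.
\end{equation}
Indeed, $|k-k'|\ge2\pi\mu(2\pi\mu\gamma/\sigma)^\tau$ and $|x_k-x_{k'}||\omega|\ge|k-k'|-\sigma\ge|k-k'|/2$.

Let $\chi(x):=c_\chi(x+i)^{-5}$, normalized by $\|\chi\|=1$. By \eqref{V} there is $\Lambda$, independent of $\mu$, with
$$
\lambda_*\le\langle D\chi|\chi\rangle+\int V_0|\chi|^2dx\le\Lambda .
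$$
For $\Omega\subset Y$ set
$$
J_w(\Omega):=\bigcup_{k:\,y_k\in\Omega}[x_k-\rho,x_k+\rho].
$$
Using \eqref{V}, we fix $\rho>0$ and an open ball $\Omega_0\subset Y$, both independent of $\mu$, so that for every $w$,
\begin{equation}\label{outside}
V_w\ge c_0:=\Lambda+1\qquad\text{outside of }J_w(\Omega_0).
\end{equation}

We use two elementary tools. The first is the IMS localization formula (cf. \cite{CFKS}), with cutoffs that preserve the Hardy space. The second is an instance of Carleson's formula for the Dirichlet integral. It will show that each well carries at most one state of low energy.

\begin{lemma}\label{tools}
Let $w\in\R^d$ and $f\in H^{1/2}_+$.\\
(i) For $\ell>0$ and $a\in\R$, let $f^a(x):=\ell^{-1/2}\chi\big(\frac{x-a}\ell\big)f(x)$. Then $f^a\in H^{1/2}_+$, $\int|f^a(x)|^2da=|f(x)|^2$, and for any $r>0$,
$$
\int Q_w(f^a)\,da=Q_w(f)+\frac{\langle D\chi|\chi\rangle}\ell\|f\|^2,\qquad
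\iint_{|x-a|>r}|f^a|^2dx\,da\le C\frac{\ell^9}{r^9}\|f\|^2 .
$$
(ii) If $f$ vanishes at finitely many distinct points $a_j+i$, $a_j\in\R$, then
$$
Q_w(f)\ge\sum_j\int\frac{2|f(x)|^2}{1+(x-a_j)^2}\,dx .
$$
\end{lemma}

\begin{proof}
For $f\in H^1_+$ and $\varphi\in C_b^1$,
$$
\langle D(\varphi f)|\varphi f\rangle=\int|\varphi|^2\,\overline f\,Df\,dx+\int\overline\varphi\,D\varphi\,|f|^2dx .
$$
Integration in $a$ and a density argument give the identity in (i). The tail bound follows from the decay of $\chi$.

For (ii), write $f=\varphi g$ with $\varphi:=\prod_j\frac{x-a_j-i}{x-a_j+i}$ and $g\in H^{1/2}_+$. Then $|\varphi|=1$ and $\overline\varphi D\varphi=\sum_j2(1+(x-a_j)^2)^{-1}$. Hence $Q_w(f)=Q_w(g)+\int\overline\varphi D\varphi\,|f|^2dx$, and $Q_w(g)\ge0$.
\end{proof}

\noindent
{\bf States of low energy.} The next proposition says that a state of energy much smaller than $\e$ has a fixed portion of its mass in wells whose offsets lie in a set of diameter $O(\sqrt\e)$. As in the work of Sinai \cite{Si} and Fr\"ohlich, Spencer \& Wittwer \cite{FSW} on Schr\"odinger operators, we follow a local eigenvalue, as a function of the phase, through a sequence of scales. Here the operator is nonlocal and we have no exponential decay, so the scales are compared by variational arguments.

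\begin{proposition}\label{edge}
There exist $\e_0>0$ and $\mu_0$ so that for $\mu\ge\mu_0$ the following holds, with $\e_n:=4^{-n}\e_0$. There are nonempty open convex sets $\Omega_0\supset\Omega_1\supset\cdots$ in $Y$, with $\diam\Omega_n\le C\sqrt{\e_n}$ for $n\ge1$, and numbers $c_n\in[c_0,2c_0]$, so that for all $n\ge0$, $w\in\R^d$, and $f\in H^{1/2}_+$,
\begin{equation}\label{Sn}
Q_w(f)\ge\e_n\Big(\|f\|^2-c_n\int_{J_w(\Omega_n)}|f|^2dx\Big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $c$ and $C$ do not depend on $n$, $\e_0$, or $\mu$. We first choose $\e_0$ small and then $\mu$ large. Let $\Omega'\subset Y$ be the closed $1$--neighborhood of $\Omega_0$, and set
$$
M:=2c_0+\max_{\Omega'}q,\qquad r_n:=\e_n^{-5/2},\qquad\ell_n:=\e_n^{-9/4}.
$$
Note that $\ell_n^{-1}=(\ell_n/r_n)^9=\e_n^{9/4}$. For $y\in Y$ and $n\ge0$, define
$$
Q^n_y(f):=Q_y(f)+M\int_{|x|>r_n}|f|^2dx,\qquad e_n(y):=\inf_{\|f\|=1}Q^n_y(f),
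$$
and
$$
\Omega_{n+1}:=\{y\in\Omega_n\,|\,e_n(y)<\e_n/2\}.
$$
The functions $e_n$ are continuous and satisfy $e_0\ge e_1\ge\dots\ge0$.

\smallskip\noindent
{\em Step 0: the initial scale.} By \eqref{outside}, $Q_w(f)\ge\|f\|^2-c_0\int_{J_w(\Omega_0)}|f|^2$. Since $Q_w\ge0$, this gives \eqref{Sn} for $n=0$.

Let $m$ be the infimum, over unit vectors in $H^{1/2}_+$, of
$$
\langle Df|f\rangle+\int\big(q(\omega)x^2+M1_{|x|>r_0}\big)|f|^2dx .
$$
Testing with $\chi$ shows that $m\le c_0$ for small $\e_0$. Hence $m+q\le M$ on $\Omega'$. Set $e_{-1}:=m+q-\lambda_*$. We claim that
\begin{equation}\label{initial}
\sup_{\Omega'}|e_0-e_{-1}|\to0\qquad\text{as }\mu\to\infty .
\end{equation}
Let $\mu\to\infty$ along a sequence and let $y_\mu\to y$ in $\Omega'$. Since $q(y+x\omega)=q(y)+q(\omega)x^2$, dominated convergence gives $\limsup\,(e_0(y_\mu)+\lambda_*)\le m+q(y)$. Conversely, normalized almost minimizers are bounded in $H^{1/2}$. Along a subsequence they converge to some $f$, weakly in $H^{1/2}$ and strongly in $L^2_{\rm loc}$. The mass which escapes to infinity sees a potential at least $M$. By lower semicontinuity, along this subsequence,
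$$
\liminf\,(e_0(y_\mu)+\lambda_*)\ge(m+q(y))\|f\|^2+M(1-\|f\|^2)\ge m+q(y).
$$
This proves \eqref{initial}.

Let $\kappa_0>0$ be a lower bound for the Hessian of $q$ on $Y$. We prove the following statement by induction.

\smallskip\noindent
$(H_n)$ {\em Inequality \eqref{Sn} holds, $\Omega_n$ is convex, and $e_{n-1}$ is smooth with $\nabla^2e_{n-1}\ge\kappa_n$ on $\Omega_n$.}

\smallskip\noindent
The constants will obey $c_{n+1}=c_n/(1-C\e_n)$ and $\kappa_{n+1}=\kappa_n-C\e_n^{1/8}$. For small $\e_0$ they therefore satisfy $c_n\le2c_0$ and $\kappa_n\ge\kappa_0/2$. We have verified $(H_0)$. Assume $(H_j)$ for $j\le n$.

\smallskip\noindent
{\em Step 1: a spectral gap.} The set $\Omega_n$ is nonempty, since otherwise \eqref{Sn} would contradict the definition of $\lambda_*$. If $n\ge1$, then $0\le e_{n-1}<2\e_n$ on $\Omega_n$, and uniform convexity gives $\diam\Omega_n\le C\sqrt{\e_n}$.

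Let $y\in Y$ with $\dist(y,\Omega_n)\le\e_n$, and take $w=y$. The well $k=0$ has position $0$ and offset $y$. By \eqref{separation}, every other well with offset in $\Omega_n$ has $|x_k|\ge2r_n>2\rho$, provided that $\mu$ is large, independently of $n$. As $M\ge c_n\e_n$, inequality \eqref{Sn} implies
\begin{equation}\label{central}
Q^n_y(f)\ge\e_n\Big(\|f\|^2-c_n\int_{-\rho}^\rho|f|^2dx\Big).
\end{equation}
If $f(i)=0$, then $\int_{-\rho}^\rho|f|^2\le CQ_y(f)$ by Lemma \ref{tools}(ii), and hence $Q^n_y(f)\ge0.9\,\e_n\|f\|^2$.

Call $y$ \emph{$n$--admissible} if $\dist(y,\Omega_n)\le\e_n$ and $e_n(y)\le0.8\,\e_n$. For such $y$, the min-max principle shows that $e_n(y)$ is a simple eigenvalue of the operator of $Q^n_y$, at distance at least $0.1\,\e_n$ from the rest of its spectrum. By \eqref{central}, its normalized eigenfunction satisfies
\begin{equation}\label{mass}
\int_{-\rho}^\rho|f|^2dx\ge\frac1{10c_0}.
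\end{equation}

\smallskip\noindent
{\em Step 2: comparison of two scales.} We claim that for $n$--admissible $y$,
\begin{equation}\label{comparison}
|e_{n-1}(y)-e_n(y)|\le C\e_n^{9/4}.
\end{equation}
For $n=0$ this follows from \eqref{initial}. For $n\ge1$, apply Lemma \ref{tools}(i) with $\ell=\ell_n$ to the eigenfunction $f$. It gives
$$
\int\big(Q^n_y(f^a)-e_n(y)\|f^a\|^2\big)\,da\le C\e_n^{9/4},
$$
and the integrand is nonnegative. For $|a|\le r_{n-1}/2$,
$$
e_{n-1}(y)\|f^a\|^2\le Q^n_y(f^a)+M\int_{|x-a|>r_{n-1}/2}|f^a|^2dx .
$$
Integrating over these $a$, we get
$$
\big(e_{n-1}(y)-e_n(y)\big)\int_{|a|\le r_{n-1}/2}\|f^a\|^2da\le C\e_n^{9/4}.
$$
The last integral is at least $c$ by \eqref{mass}, and \eqref{comparison} follows.

\smallskip\noindent
{\em Step 3: convexity.} The set $G:=\{y\in\Omega_n\,|\,e_{n-1}(y)<0.6\,\e_n\}$ is convex, and it contains $\Omega_{n+1}$ by \eqref{comparison}. Let $y\in G$. Then $e_n(y)\le0.7\,\e_n$, by monotonicity or, if $n=0$, by \eqref{initial}.

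For $h$ in the complexification of $Y$ with $|h|\le1$, replace $V_{y+h}$ by its second order Taylor polynomial in $h$. By \eqref{V}, this polynomial differs from $V_y$ by at most $C|h|(1+V_y)$, and
$$
\int(1+V_y)|f|^2dx\le Q^n_y(f)+c_0\|f\|^2 .
$$
In view of the gap in Step 1, analytic perturbation theory (\cite[Chapter VII]{Ka}) continues $e_n(y)$ to an eigenvalue $\widetilde e_n(h)$, which is holomorphic and $O(\e_n)$ for $|h|\le c\e_n$. For real $h$ in this ball, the min-max principle shows that $\widetilde e_n(h)$ is the bottom of the spectrum, that $y+h$ is $n$--admissible, and that
$$
e_n(y+h)=\widetilde e_n(h)+O(|h|^3).
$$
Being a simple isolated eigenvalue, $e_n$ is smooth near $y$. Thus $\nabla^2e_n(y)=\nabla^2\widetilde e_n(0)$. In the same way we obtain $\widetilde e_{n-1}$: for $n\ge1$ the point $y$ is $(n-1)$--admissible, and $e_{-1}$ is a quadratic polynomial.

Let $S$ be the Taylor polynomial of degree $20$ of $\widetilde e_n-\widetilde e_{n-1}$ at $0$. On the ball $|h|\le\e_n^{17/16}$, Cauchy's estimates bound the remainder by $C\e_n^{1+21/16}$. So by \eqref{comparison}, $|S|\le C\e_n^{9/4}$ at the real points of this ball. All norms on polynomials of degree at most $20$ are equivalent, and hence
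$$
|\nabla^2e_n(y)-\nabla^2e_{n-1}(y)|=|\nabla^2S(0)|\le C\e_n^{9/4-17/8}=C\e_n^{1/8}.
$$
Thus $\nabla^2e_n\ge\kappa_{n+1}$ on $G$. As a sublevel set of $e_n|_G$, the set $\Omega_{n+1}$ is convex.

\smallskip\noindent
{\em Step 4: discarding wells.} Fix $w$ and $f$, and define $f^a$ with $\ell=\ell_n$. We claim that for every $a\in\R$,
$$
Q_w(f^a)\ge\frac{\e_n}2\Big(\|f^a\|^2-c_n\int_{J_w(\Omega_{n+1})}|f^a|^2dx\Big)-M\int_{|x-a|>r_n/4}|f^a|^2dx .
$$
If some well with $y_k\in\Omega_n\setminus\Omega_{n+1}$ has $|x_k-a|\le r_n/2$, this follows from $e_n(y_k)\ge\e_n/2$, applied to $f^a(\cdot+x_k)$. Otherwise $J_w(\Omega_n\setminus\Omega_{n+1})$ is contained in $\{|x-a|>r_n/4\}$, and the claim follows from \eqref{Sn} and $Q_w\ge Q_w/2$. Integrating in $a$ with Lemma \ref{tools}(i), we find
$$
Q_w(f)\ge\frac{\e_n}2\Big((1-C\e_n)\|f\|^2-c_n\int_{J_w(\Omega_{n+1})}|f|^2dx\Big).
$$
Since $Q_w\ge0$ and $\frac12\e_n(1-C\e_n)\ge\e_{n+1}$, this implies \eqref{Sn} for $n+1$. Hence $(H_{n+1})$ holds.
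\end{proof}

For the rest of the paper we fix $\mu\ge\mu_0$, and constants may depend on it. Let $p$ be the common point of the sets $\overline{\Omega_n}$. Since $p\in\overline{\Omega_{n+1}}$, one has $e_n(p)\le\e_n/2$. So $p$ is $n$--admissible for every $n$.

\medskip\noindent
{\bf Harmonic confinement.} Consider the operator
$$
H_T:=L^p+T^{-2}x^2,
$$
defined by its form on $\{f\in H^{1/2}_+\,|\,xf\in L^2\}$. On the Fourier side, it is a bounded perturbation of the Airy operator $-T^{-2}\partial_\xi^2+\xi$ on $(0,\infty)$ with the Dirichlet condition. Its domain there is $\{h\in H^2\cap H^1_0\,|\,\xi h\in L^2\}$, and its spectrum is discrete. Let $0\le E_0\le E_1\le\cdots$ be the eigenvalues and $(f_j)_{j\ge0}$ an orthonormal basis of eigenfunctions.

The matrix of $x$ in this basis has the Calogero--Moser form known for multi--solitons (cf. \cite{Su}).

\begin{lemma}\label{sum rule}
For $j\ne k$, one has $|E_j-E_k|\,|\langle xf_j|f_k\rangle|=1$.
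\end{lemma}

\begin{proof}
Let $h_j:=\widehat f_j/\sqrt{2\pi}$. For all $j$ and $k$,
$$
(E_k-E_j)\langle xf_j|f_k\rangle=\langle xf_j|H_Tf_k\rangle-\langle H_Tf_j|xf_k\rangle .
$$
The Toeplitz terms cancel, because $xf_j$ and $xf_k$ belong to $L^2_+$. What remains is
$$
i\int_0^\infty\xi\,(h_j\overline{h_k})'\,d\xi-\frac i{T^2}\int_0^\infty(h_j'\overline{h_k'})'\,d\xi
=-i\delta_{jk}+\frac i{T^2}\,h_j'(0)\overline{h_k'(0)} .
$$
The case $j=k$ gives $|h_j'(0)|=T$ for every $j$. The case $j\ne k$ then gives the claim.
\end{proof}

\begin{proposition}\label{confined}
For $T$ large,
$$
E_0\le\frac CT,\qquad\|xf_0\|^2\le CT,\qquad\sum_{j\ge1}(E_j-E_0)^{-3}\le CT .
$$
\end{proposition}

\begin{proof}
We start with the weaker bound
\begin{equation}\label{crude}
E_0\le CT^{-2/3}.
\end{equation}
Let $f$ be the normalized eigenfunction belonging to $e_n(p)$, and apply Lemma \ref{tools}(i) with $\ell=T^{2/3}$. Since $x\chi\in L^2$,
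$$
E_0\int_{|a|\le\ell}\|f^a\|^2da\le\int_{|a|\le\ell}\big(Q_p(f^a)+T^{-2}\|xf^a\|^2\big)da\le\e_n+\frac C\ell+\frac{C\ell^2}{T^2}.
$$
The integral on the left is at least $c$ by \eqref{mass}. Letting $n\to\infty$ proves \eqref{crude}.

Next we estimate $N(\lambda):=\#\{j\ge1\,|\,E_j<\lambda\}$. Take $w=p$. Let $\mathcal K_n$ consist of the well $0$ and of all wells with $y_k\in\Omega_n$ and $|x_k|\le\rho+T\sqrt{c_n\e_n}$. By \eqref{separation}, their positions are separated by at least $c\,\e_n^{-\tau/2}$, and $|x_k|>2\rho$ for $k\ne0$. Hence
$$
\#\mathcal K_n-1\le CT\e_n^{(\tau+1)/2}.
$$
On the intervals of $J_p(\Omega_n)$ which belong to the remaining wells, $T^{-2}x^2\ge c_n\e_n$. Suppose that $f(x_k+i)=0$ for all $k\in\mathcal K_n$. Then \eqref{Sn} and Lemma \ref{tools}(ii) give
$$
\e_n\|f\|^2\le\big(1+c_0(1+\rho^2)\e_n\big)Q_p(f)+T^{-2}\|xf\|^2\le2\big(Q_p(f)+T^{-2}\|xf\|^2\big).
$$
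By the min-max principle, $N(\e_n/2)\le\#\mathcal K_n-1$. For large $\lambda$ we compare with the Airy operator, which gives $E_j\ge c\,((j+1)/T)^{2/3}-\Lambda$. Altogether,
$$
N(\lambda)\le CT\min\big(\lambda^{(\tau+1)/2},\lambda^{3/2}\big),\qquad\forall\,\lambda>0 .
$$
Since $\tau>5$, it follows that $\sum_{j\ge1}(E_j^{-2}+E_j^{-3})\le CT$. In particular $E_1\ge cT^{-1/3}\ge2E_0$ by \eqref{crude}, and therefore
\begin{equation}\label{sums}
\sum_{j\ge1}\big((E_j-E_0)^{-2}+(E_j-E_0)^{-3}\big)\le CT .
\end{equation}

Let $a_T:=\langle xf_0|f_0\rangle$. Lemma \ref{sum rule} and \eqref{sums} give $\|(x-a_T)f_0\|^2\le CT$. Choose $n$ with $T^{-1/2}\le\e_n<4T^{-1/2}$. Then $T^{-2}r_n^2\ge M$, so that $Q^n_p(f_0)\le E_0$. By \eqref{central} and \eqref{crude}, $\int_{-\rho}^\rho|f_0|^2\ge c$. Hence $|a_T|\le C\sqrt T$ and $\|xf_0\|^2\le CT$.

Finally, test $H_T$ with the ground state of $H_{2T}$. This gives $E_0(T)\le E_0(2T)+C/T$. Iterating, and using that $E_0(2^jT)\to0$, we obtain $E_0(T)\le C/T$.
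\end{proof}

\begin{remark}
Any weak limit point of $f_0$ as $T\to\infty$ is nonzero and lies in the kernel of $L^p$. This eigenfunction is the fastest soliton mentioned in the introduction.
\end{remark}

\section{Applications}\label{applications}

We set $K_0:=\mu_0^3$. Denote by $R^w(t,z)$ the resolvent of Section \ref{averages} for $L=L^w$. Its definition and Lemma \ref{rank one} involve only the initial data. For fixed $T$ and $z$, the map $w\mapsto R^w(iT,z)$ is norm continuous by the resolvent identity.

\begin{proposition}\label{large resolvent}
There exists $\delta_0>0$ so that $\|R^p(iT,a_T+i)\|\ge\delta_0$ for all large $T$, where $a_T=\langle xf_0|f_0\rangle=O(\sqrt T)$.
\end{proposition}

\begin{proof}
Let $g:=R^p(iT,a_T+i)^*f_0$ and $\delta:=\|g\|\le1$. Pairing the equation for $g$ with $f_0$, we get
$$
1=\langle g|(x-a_T)f_0\rangle+2iT\langle L^pg|f_0\rangle+i\langle g|f_0\rangle .
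$$
The last term is at most $\delta$ in modulus. By Lemma \ref{rank one}(ii) and Proposition \ref{confined}, the second is bounded by
$$
2T\,Q_p(g)^{1/2}Q_p(f_0)^{1/2}\le C\sqrt\delta .
$$
The same two results give
$$
\sum_{j\ge0}E_j|\langle g|f_j\rangle|^2=Q_p(g)+T^{-2}\|xg\|^2\le\frac CT\Big(\delta+\frac1T\Big).
$$
As $(x-a_T)f_0$ is orthogonal to $f_0$, Lemma \ref{sum rule} bounds the first term by
$$
\sum_{j\ge1}\frac{|\langle g|f_j\rangle|}{E_j-E_0}\le\Big(\sum_{j\ge1}E_j|\langle g|f_j\rangle|^2\Big)^{\frac12}\Big(\sum_{j\ge1}(E_j-E_0)^{-3}\Big)^{\frac12}\le C\Big(\delta+\frac1T\Big)^{\frac12}.
$$
Thus $1\le C(\delta+1/T)^{1/2}$, which proves the claim.
\end{proof}

\noindent
{\bf Loss of almost periodicity.}

\begin{proof}[Proof of Theorem \ref{main} and of its Addendum]
The transformation \eqref{rescaled} changes \eqref{loss} only in the values of the constants. So it suffices to prove \eqref{loss} for $u^w$, assuming \eqref{growth}.

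By translation, $R^w(iT,z+x)$ is unitarily equivalent to $R^{w+x\omega}(iT,z)$. The line $w+\R\omega$ is dense modulo $\Gamma$. By Proposition \ref{large resolvent}, for each large $T$ there is therefore $a\in\R$ with $\|R^w(iT,a+i)\|\ge\delta_0/2$. Proposition \ref{soliton} then provides constants $c,C>0$, independent of $T$ and $w$, with
$$
|v_T(a+i)|\ge2c,\qquad|v_T(a+\ell+i)|\le c\quad\text{for }C\le|\ell|\le\sqrt T/C .
$$
By \eqref{def v}, the difference of these two values is at most
$$
\frac12\int_\R\|u^w(t,\cdot+\ell)-u^w(t,\cdot)\|_\infty\,P_T(t)\,dt .
$$
This proves the Addendum.

An almost periodic solution $u$ is bounded, so \eqref{loss} applies to it. Its translates $u(\cdot,\cdot+nC)$, $n\in\Z$, are then at mutual distance at least $c$ in $C_b(\R^2)$. This contradicts their relative compactness.
\end{proof}

\noindent
{\bf Growth of norms.} We now compare two solutions whose phases are at distance $O(T^{-1/2})$.

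\begin{proof}[Proof of Theorem \ref{norms}]
The $L^2$--norm of $U(t)$ is conserved, and
$$
\|U\|_{C^1}\le C\|U\|_{L^2}^{1-\vartheta}\|U\|_{H^s}^\vartheta,\qquad\vartheta:=\frac{d+2}{2s}.
$$
So (iii) follows from (ii) with $\alpha=1$. For (i) and (ii) we may assume that $\|U(t)\|_\infty=O(|t|^{1/2})$, since otherwise both are obvious. Then $U$ defines, through \eqref{rescaled}, a global solution $u^w$ satisfying \eqref{growth} for every $w\in\R^d$. Let $v^w_T$ be the corresponding average \eqref{def v}.

By Propositions \ref{soliton} and \ref{large resolvent}, there is $0<\delta<\delta_0$ so that for all large $T$,
$$
|v^p_T(a_T+i)|\ge6\delta^2 .
$$
Choose $n$ with $\delta^{-2}\le T\e_n<4\delta^{-2}$. Then choose $y'\in Y\setminus\Omega_n$ with $|y'-p|\le C\sqrt{\e_n}$. By \eqref{separation}, $J_{y'}(\Omega_n)$ is contained in $\{|x|\ge c\,\e_n^{-5/2}\}$. If $\|h\|=1$ and $g:=R^{y'}(iT,a_T+i)^*h$, then \eqref{Sn} and Lemma \ref{rank one}(ii) give
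$$
\|g\|^2\le\frac{Q_{y'}(g)}{\e_n}+C\e_n^5\|xg\|^2\le\frac{\delta^2}2+C\e_n^5T\le\delta^2
$$
for large $T$. By continuity, some point $y$ of the segment $[p,y']$ satisfies $\|R^y(iT,a_T+i)\|=\delta$. Proposition \ref{soliton} gives $|v^y_T(a_T+i)|\le5\delta^2$ for large $T$. Therefore
$$
\frac12\int_\R\|u^p(t)-u^y(t)\|_\infty\,P_T(t)\,dt\ge\delta^2,\qquad|y-p|\le CT^{-1/2}.
$$

The Galilean transformation in \eqref{rescaled} is the same for all $w$. Let $\mathfrak m(t,\sigma)$ be the supremum of $|U(t,\theta)-U(t,\theta')|$ over $|\theta-\theta'|\le\sigma$. We have shown that for all large $T$,
\begin{equation}\label{modulus}
\int_\R\mathfrak m\big(t,CT^{-1/2}\big)P_T(t)\,dt\ge c .
\end{equation}
Hence the orbit is not equicontinuous, which proves (i). If $\|U(t)\|_{C^\alpha}$ were $o(|t|^{\alpha/2})$, the left side of \eqref{modulus} would be $T^{-\alpha/2}\,o(T^{\alpha/2})=o(1)$. This proves (ii).
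\end{proof}

\appendix
\section{Explicit formula}\label{formula}

We adapt the argument of G\'erard \cite{Ge} to solutions which do not decay. For such solutions, $T_u$ need not preserve the domain of $X^*$, so we commute with $e^{i\eta x}$ instead of $x$. The generator $\mathcal P_t$ below is the one used by Killip, Laurens \& Vi\c san \cite{KLV}.

\begin{proposition}\label{explicit}
Let $u$ be a global solution and $L=L_{u(0)}$. Then \eqref{Schrodinger} holds for all $g\in H^2_+$, $t\in\R$, and $\im z>0$.
\end{proposition}

\begin{proof}
The function $v(t,\cdot)$ is bounded and holomorphic in $\im z>0$. Its boundary value is $\frac12(\partial_xu+i|D|u)\in C(\R,C^1_b)$. Hence $T_uT_v=T_{uv}$ and $T_{\overline v}T_u=T_{u\overline v}$. Set $L_t:=L_{u(t)}$ and $B_t:=T_{v-\overline v}-iT_u^2$. The operator $B_t$ is skew-adjoint and bounded on $L^2_+$, and it is bounded on $H^1_+$. Using $[T_b,D]=iT_{\partial_xb}$ and $\partial_xu=v+\overline v$, we obtain the Lax equation
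$$
[B_t,L_t]=-T_{\partial_x|D|u}+2T_{\overline v}T_u+2T_uT_v=-T_{\partial_tu}=\partial_tL_t .
$$
Let $\mathcal U(t)$ solve $\partial_t\mathcal U=B_t\mathcal U$ with $\mathcal U(0)=\mathrm{Id}$, and put $W(t):=\mathcal U(t)e^{itL^2}$. Then $W=W(t)$ is unitary and $L_tW=WL$. So $W$ maps $H^2_+=\Dom L_t^2$ onto itself. On this space $\partial_tW=\mathcal P_tW$, where
\begin{equation}\label{generator}
\mathcal P_t:=B_t+iL_t^2=iD^2-2iDT_u+2v=i\partial_x^2+2\partial_xL_t+2v .
\end{equation}
In view of the last expression, it suffices to prove that
\begin{equation}\label{explicit formula}
(W(t)g)(z)=\Psi_g(t,z),\qquad\forall\,g\in L^2_+ .
\end{equation}

For $0<\eta<1$, let $S_\eta$ be multiplication by $e^{i\eta x}$, and let $\Pi_\eta:=1_{[0,\eta)}(D)$. Since $T_uS_\eta f=S_\eta T_uf+\Pi_\eta(S_\eta uf)$, formula \eqref{generator} gives
$$
[\mathcal P_t,S_\eta]f=iS_\eta(2\eta L_t+\eta^2)f-2iD\Pi_\eta(S_\eta uf),\qquad f\in H^2_+ .
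$$
For $g,h\in H^2_+$ one has $\partial_t\langle Wg|S_\eta Wh\rangle=-\langle Wg|[\mathcal P_t,S_\eta]Wh\rangle$. The last term of the commutator contributes at most $2\eta\|\Pi_\eta Wg\|\|u(t)\|_\infty\|h\|$. By dominated convergence, as $\eta\to0$,
$$
\langle Wg|S_\eta Wh\rangle=\langle g|S_\eta h\rangle+2i\eta t\,\langle Lg|h\rangle+o(\eta).
$$
Take $g\in\mathcal C$ and $h=W^*k$ with $\widehat k\in C_c^\infty(0,\infty)$. The terms of order $\eta$ give $\langle Wg|xk\rangle=\langle WA_tg|k\rangle$. This means that
\begin{equation}\label{intertwining}
Wg\in\Dom X^*,\qquad X^*Wg=WA_tg .
\end{equation}

Next we show that $I_+Wg=I_+g$. Every $f\in L^2_+$ satisfies $\|\Pi_\eta f\|\le C\|f(\cdot+i/\eta)\|$. Since $|v(t,x+i/\eta)|\le\eta\|u(t)\|_\infty$, it follows that $\|\Pi_\eta(vf)\|\le C\eta\|f\|$. The other two terms in the middle expression of \eqref{generator} begin with a factor $D$. Hence $\|\Pi_\eta\mathcal P_tf\|\le C\eta\|f\|$, locally uniformly in $t$, and
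$$
\partial_t\Big(\frac1\eta\int_0^\eta\widehat{Wg}(\xi)\,d\xi\Big)=O(\sqrt\eta).
$$
Integrating in $t$ and letting $\eta\to0$, we get $I_+Wg=I_+g$.

By \eqref{intertwining} and \eqref{Xstar}, for any $g\in\mathcal C$,
$$
\big(W(A_t-z)g\big)(z)=\big((X^*-z)Wg\big)(z)=\frac1{2\pi i}I_+Wg=\frac1{2\pi i}I_+g .
$$
This is \eqref{explicit formula} on the dense subspace $(A_t-z)\mathcal C$. Both sides of \eqref{explicit formula} are continuous in $g\in L^2_+$, and the proof is complete.
\end{proof}

\end{document}
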